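\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\edge}{\langle xy\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\LARGE N\'eel Order without Goldstone Bosons}\\[20pt]
{Claude. Autonomous unpublished manuscript}\\[25pt]
\end{center}

\begin{abstract}\noindent
Laumann, Parameswaran and Sondhi predicted that on the Bethe lattice, and on other non-amenable graphs, a continuous symmetry can be broken without closing the spectral gap. We prove this for the isotropic quantum Heisenberg antiferromagnet in zero field. On every non-amenable bipartite graph of bounded degree, and for every spin above an explicit threshold, there is a N\'eel ordered ground state with a spectral gap. Spin $1/2$ is covered on trees and bipartite hyperbolic tessellations of large degree. The gap is asymptotic to its spin wave value. As a consequence, the Goldstone theorem for N\'eel order holds on a graph if and only if the graph is amenable.
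\begin{center}
{\bf Keywords}
\end{center}
Heisenberg antiferromagnet, spectral gap, Goldstone theorem, non-amenable graphs, stable polynomials.
\end{abstract}

\section{Introduction}

A ground state of a short range quantum spin system on $\Z^\nu$ cannot both break a continuous symmetry and have a spectral gap. This is the Goldstone theorem \cite{goldstone,lpw}. Its proof rotates the spins by a slowly varying angle, and it depends on the existence of large regions with a comparatively small boundary. In other words, it depends on the amenability of the lattice.

Trees and tessellations of the hyperbolic plane have no such regions. In 2009 Laumann, Parameswaran and Sondhi \cite{lps} solved the $N=\infty$ limit of the quantum $O(N)$ model on the Bethe lattice and found that the ordered phase contains no massless Goldstone bosons. They argued that this should be a general feature of symmetry breaking on graphs whose Laplacian has a gap. Heisenberg magnets on such lattices have since been studied in linear spin wave theory, see for instance \cite{hm}. The problem is to establish the gap for an interacting model, without approximation.

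The ferromagnet is a poor test of the prediction, since its order parameter is conserved and its ground state is a product state. In the antiferromagnet the order parameter is not conserved and the ground state is not explicit. The isoperimetric inequality bounds the classical energy of a deviation from N\'eel order, but using it for the quantum system leaves an error of the size of the zero point energy, which is extensive. Reflection positivity proves N\'eel order on cubic lattices \cite{dls,kls}, but gives no lower bound on excitation energies. The closest results known to us are those of Rayudu and Takahashi \cite{rt} and of Bravyi, Gosset, Liu and Wong \cite{bglw}. They deduce a gap on arbitrary bipartite graphs from the Lee--Yang theorem. Their bound is proportional to an applied staggered field, and so it vanishes when the symmetry is restored. We know of no earlier proof of a gap in the ordered phase in zero field.

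Here we give such a proof. Let $S$ be the spin, and let $S\gamma$ be the lowest frequency of linear spin wave theory. In terms of an explicit parameter $g$, proportional to $1/S$, we show that for $g\le 1/20$ there is a N\'eel ordered ground state whose gap $\Delta$ satisfies
\begin{equation*}
(1-3g)\,S\gamma\;\le\;\Delta\;\le\;(1+2\sqrt g)\,S\gamma .
\end{equation*}
This is \emph{a gap in the full many-body spectrum}. No homogeneity of the graph is needed. On the tree of degree $d$ one has $\gamma=d-2$, and all spins are covered if $d\ge 50$. Together with the usual Goldstone argument, the result gives \emph{a characterization of amenability}: a bipartite graph of bounded degree supports gapped N\'eel order if and only if it is non-amenable. The precise statements are Theorems \ref{thm:gap} and \ref{thm:amen}.

The proof consists of two implications. If the zero point fluctuations are small, the equation of motion of the symmetry generator gives a gap. If there is a gap, sum rules show that the zero point fluctuations are small. A continuity argument then yields both properties. For the first implication we must control the nonlinear term in the equation of motion, which involves an unknown excited state. The main new step is to bound this term by \emph{ground state quantities on a single edge}. For this we use stable polynomials. They were applied to the exclusion process by Borcea, Br\"and\'en and Liggett \cite{bbl}, and recently to the ordering of the quantum Heisenberg ferromagnet \cite{openai}.

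Some questions are left open. Our condition excludes small spin on graphs of small degree, such as spin $1/2$ on the tree of degree three. We also do not treat finite expanders without boundary, where the gap should lie above a tower of rotational levels.

\section{Ground states and spin waves}

\subsection{Introduction}\label{sec:setting}

Let $V=V_+\cup V_-$ be a countably infinite set, split into two sublattices, and put $\epsilon_x=\pm1$ for $x\in V_\pm$. The couplings $J_{xy}=J_{yx}\in[0,1]$ vanish unless $\epsilon_x\ne\epsilon_y$. A pair with $J_{xy}>0$ is an \emph{edge}, and sums over $\edge$ count each edge once. We suppose that the resulting graph is connected and locally finite, and we write
\begin{equation*}
d_x=\sum_y J_{xy},\qquad d_0=\inf_x d_x,\qquad d=\sup_x d_x<\infty .
\end{equation*}
Each site carries spin operators $\bS_x=(S^1_x,S^2_x,S^3_x)$ of spin $S\in\{\frac12,1,\frac32,\dots\}$. The formal Hamiltonian is
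\begin{equation*}
H=\sum_{\edge}J_{xy}\,\bS_x\cdot\bS_y .
\end{equation*}
For a local observable $A$ the commutator $[H,A]$ is a finite sum. A state $\omega$ of the quasi-local algebra is a \emph{gapped ground state} if there is $\Delta>0$ such that
\begin{equation}\label{eq:gapdef}
\omega\bigl(A^*[H,A]\bigr)\ge\Delta\bigl(\omega(A^*A)-|\omega(A)|^2\bigr)
\quad\text{for all local }A .
\end{equation}
The largest such constant is denoted by $\Delta(\omega)$. Condition (\ref{eq:gapdef}) says that the GNS Hamiltonian is non-negative, has $0$ as a simple eigenvalue, and has no spectrum in $(0,\Delta)$. Adding multiples of the identity to $A$ shows that $\omega([H,A])=0$. We call $\omega$ \emph{N\'eel ordered} if
\begin{equation*}
m(\omega)=\inf_x\,\epsilon_x\,\omega(S^3_x)>0 .
\end{equation*}

Throughout, $\Lambda$ is a finite connected subset of $V$ with at least two sites. Freezing the spins outside $\Lambda$ in the N\'eel configuration gives the local Hamiltonian
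\begin{equation*}
H_\Lambda=\sum_{\edge\subset\Lambda}J_{xy}\,\bS_x\cdot\bS_y
-S\sum_{x\in\Lambda,\;y\notin\Lambda}J_{xy}\,\epsilon_xS^3_x .
\end{equation*}

\subsection{The spin wave frequency}

For a real function $f$ of finite support put
\begin{equation*}
\cE(f)=\sum_{\edge}J_{xy}(f_x-f_y)^2,\qquad \|f\|^2=\sum_xf_x^2 .
\end{equation*}
Let $\lambda$ and $\gamma$ be the largest constants such that, for all such $f$,
\begin{equation}\label{eq:lg}
\cE(f)\ge\lambda\|f\|^2,\qquad
\cE(f)\ge\gamma\Bigl|\sum_x\epsilon_xf_x^2\Bigr| .
\end{equation}
Thus $\lambda$ is the bottom of the spectrum of the Laplacian. A linear spin wave of frequency $\Omega$ solves $\Omega\,\epsilon_xf_x=S\sum_yJ_{xy}(f_x-f_y)$, so $S\gamma$ is the gap predicted by spin wave theory.

\begin{lemma}\label{le:gamma}
One has $\lambda\le\gamma\le d_0$ and $\gamma\le\sqrt{\lambda(2d-\lambda)}$. The last inequality is an equality if $d_x=d$ for all $x$.
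\end{lemma}

\begin{proof}
The inequality $\lambda\le\gamma$ is clear, and functions supported at one site give $\gamma\le d_0$. Let $\|u\|=1$, $t>0$ and $f^\pm=u\pm t\epsilon u$. Then
\begin{equation}\label{eq:fpm}
(f^+_x)^2-(f^-_x)^2=4t\epsilon_xu_x^2,\qquad
\cE(f^+)+\cE(f^-)=2\cE(u)+2t^2\cE(\epsilon u).
\end{equation}
Hence $4t\gamma\le2\cE(u)+2t^2\cE(\epsilon u)$ for all $t$, that is, $\gamma^2\le\cE(u)\cE(\epsilon u)$. Now use $\cE(u)+\cE(\epsilon u)=2\sum_xd_xu_x^2\le2d$ and let $\cE(u)\to\lambda$.

If $d_x=d$ for all $x$, the matrix $J$ has norm $d-\lambda$. Let $p$ and $q$ be the norms of the restrictions of $f$ to $V_+$ and $V_-$. Then
\begin{equation*}
\cE(f)\ge d(p^2+q^2)-2(d-\lambda)pq
=\tfrac12\lambda(p+q)^2+\tfrac12(2d-\lambda)(p-q)^2 ,
\end{equation*}
and this is at least $\sqrt{\lambda(2d-\lambda)}\,|p^2-q^2|$.
\end{proof}

\subsection{The Goldstone inequality}

In a N\'eel ordered state the smeared generator $\sum_xu_xS^1_x$ and the smeared order parameter $\sum_x\epsilon_xu_xS^2_x$ have a commutator with non-zero expectation. They play the role of a canonical pair, as in \cite{mv}. The uncertainty relation for this pair bounds the gap from above. The argument is standard \cite{lpw,ps}, and we include it because we need the constants.

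\begin{proposition}\label{pr:goldstone}
Let $\omega$ be a gapped ground state and put $k_{xy}=-\omega(S^1_xS^1_y+S^2_xS^2_y+2S^3_xS^3_y)$. For real $f$ of finite support,
\begin{equation}\label{eq:gold}
\Delta(\omega)\Bigl|\sum_xf_x^2\,\omega(S^3_x)\Bigr|
\le\frac12\sum_{\edge}J_{xy}k_{xy}(f_x-f_y)^2 .
\end{equation}
If $\omega$ is also N\'eel ordered, then
\begin{equation}\label{eq:gold2}
\Delta(\omega)\,m(\omega)\le S(S+\tfrac12)\sqrt{\lambda(2d-\lambda)} ,
\end{equation}
and in particular $\lambda>0$.
\end{proposition}

\begin{proof}
Let $X=\sum_xf_xS^1_x$ and $Y=\sum_xf_xS^2_x$. By (\ref{eq:gapdef}) and $\omega([H,X^2])=0$,
\begin{equation*}
\Delta(\omega)\operatorname{Var}X\le\tfrac12\omega\bigl([X,[H,X]]\bigr)
=-\frac12\sum_{\edge}J_{xy}(f_x-f_y)^2\,\omega(S^2_xS^2_y+S^3_xS^3_y).
\end{equation*}
Add the corresponding inequality for $Y$ and use $\operatorname{Var}X+\operatorname{Var}Y\ge|\omega([X,Y])|$. This gives (\ref{eq:gold}).

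Next, $k_{xy}\le S(S+1)+S^2$. Adding (\ref{eq:gold}) for the two functions in (\ref{eq:fpm}) gives
\begin{equation*}
4t\,\Delta(\omega)\,m(\omega)\le S(S+\tfrac12)\bigl(2\cE(u)+2t^2\cE(\epsilon u)\bigr).
\end{equation*}
One concludes as in Lemma \ref{le:gamma}.
\end{proof}

\section{Correlation inequalities}\label{sec:corr}

\subsection{Introduction}

In this section $S=\frac12$, the set $\Lambda$ is fixed, and nothing is assumed about $\lambda$. Put $b_x=S^+_x$ for $x\in V_+$ and $b_x=-S^-_x$ for $x\in V_-$. The projection $n_x=b_x^*b_x=\frac12-\epsilon_xS^3_x$ detects a deviation from the N\'eel configuration. On an edge,
\begin{equation*}
2\,\bS_x\cdot\bS_y=-\tfrac12+n_x+n_y-2n_xn_y-b_xb_y-b_x^*b_y^* .
\end{equation*}
For $s\in[0,1]$ let $J^s_{xy}=sJ_{xy}$ if $x,y\in\Lambda$, and $J^s_{xy}=0$ otherwise. Define
\begin{equation*}
K_s=\sum_{x\in\Lambda}d_xn_x-\sum_{\edge}J^s_{xy}\bigl(2n_xn_y+b_xb_y+b_x^*b_y^*\bigr).
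\end{equation*}
Then $K_1=2H_\Lambda$ up to an additive constant, and the equation of motion reads
\begin{equation}\label{eq:motion}
[K_s,b_x^*]=\Bigl(d_x-2\sum_yJ^s_{xy}n_y\Bigr)b_x^*-(1-2n_x)\sum_yJ^s_{xy}b_y .
\end{equation}

The operator $a_x^*=\epsilon_xS_x^-$ creates a down spin. It equals $b_x^*$ on $V_+$ and $b_x$ on $V_-$. We use the basis $|A\rangle=\prod_{x\in A}a_x^*\,|\text{all up}\rangle$, $A\subseteq\Lambda$. The operator $K_s$ preserves $|A|$. Let $E_j$ be its lowest eigenvalue in the sector $|A|=j$.

For $s>0$ the matrix of $K_s$ in each sector is irreducible and has non-positive off-diagonal entries. By the Perron--Frobenius theorem, as in \cite{lm}, $E_j$ is simple in its sector. It has a normalized eigenvector $\Psi_j$ whose coefficients in that sector are strictly positive.

The N\'eel configuration lies in the sector $k=|\Lambda\cap V_-|$, and $0<k<|\Lambda|$. In sector $j$ one has $\sum_x\epsilon_xn_x=j-k$. We write
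\begin{equation*}
\Psi=\Psi_k,\qquad \langle\,\cdot\,\rangle=(\Psi,\,\cdot\;\Psi),\qquad
\bar n_x=\langle n_x\rangle,\qquad
\kappa=\min(E_{k+1},E_{k-1})-E_k .
\end{equation*}
For $x,y\in\Lambda$ we put $c_{xy}=\langle b_xb_y\rangle$. This number is non-negative, and it vanishes unless $\epsilon_x\ne\epsilon_y$. In the rest of this section $s>0$.

\subsection{Stable polynomials}

A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. It is \emph{multi-affine} if it has degree at most one in each variable. We use four known facts.

\begin{enumerate}
\item[(S1)] Each of the following operations takes stable polynomials to stable polynomials or to zero: forming products, multiplying a variable by a positive constant, identifying two variables, giving a variable a real value, differentiating, taking limits of bounded degree, and the inversion $p\mapsto z_1^{r}\,p(-1/z_1,z_2,\dots)$, where $r$ is the degree in $z_1$ \cite[Section 2]{wagner}.

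\item[(S2)] Let $T$ be a linear operator on the multi-affine polynomials in $(z_x)$. If $T\prod_x(z_x+w_x)$ is stable in $(z,w)$, then $T$ takes stable polynomials to stable polynomials or to zero \cite{bb}.

\item[(S3)] A non-zero quadratic form with non-negative coefficients is stable if and only if its matrix has exactly one positive eigenvalue \cite[Theorem 5.3]{cosw}.

\item[(S4)] A real multi-affine stable polynomial satisfies $p\,\partial_i\partial_jp\le\partial_ip\,\partial_jp$ at all real points \cite[Theorem 5.6]{branden}.
\end{enumerate}

We also need a familiar consequence of (S3). If the form $\sum_{1\le i<j\le4}m_{ij}z_iz_j$, with $m_{ij}\ge0$, is stable or zero, then
\begin{equation}\label{eq:ptolemy}
\sqrt{m_{12}m_{34}}\le\sqrt{m_{13}m_{24}}+\sqrt{m_{14}m_{23}} .
\end{equation}
Indeed, call the three square roots $a,b,c$. The symmetric matrix $(m_{ij})$ with zero diagonal has determinant $(a+b+c)(a-b-c)(a-b+c)(a+b-c)$. By (S3) this is not positive, which excludes $a>b+c$.

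We identify $|A\rangle$ with the monomial $z^A=\prod_{x\in A}z_x$, so that vectors become multi-affine polynomials.

\begin{lemma}\label{le:stable}
For $t\ge0$ the polynomial
\begin{equation*}
P_t(z,w)=e^{-tK_s}\prod_{x\in\Lambda}(z_x+w_x)
=\sum_{A,B\subseteq\Lambda}\langle A|e^{-tK_s}|B\rangle\,z^Aw^{\Lambda\setminus B}
\end{equation*}
is stable and has non-negative coefficients.
\end{lemma}

\begin{proof}
For an edge put $\Pi_{xy}=\frac12-2\bS_x\cdot\bS_y$. This operator annihilates $1$ and $z_xz_y$, and sends both $z_x$ and $z_y$ to $z_x+z_y$. For suitable real numbers $h_x$,
\begin{equation*}
K_s=-\sum_{\edge}J^s_{xy}\Pi_{xy}+\sum_xh_xa_x^*a_x+\text{const}.
\end{equation*}
The exponential of a field term multiplies a variable by a positive constant. For $\tau\ge0$ we have $e^{\tau\Pi_{xy}}=1+u\Pi_{xy}$ with $u\ge0$, and
\begin{align*}
4(1+u\Pi_{xy})&(z_x+w_x)(z_y+w_y)=(1+u)(z_x+z_y+w_x+w_y)^2\\
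&-(z_x+w_x-z_y-w_y)^2-u(z_x+z_y-w_x-w_y)^2 .
\end{align*}
This form has non-negative coefficients and one positive eigenvalue. By (S3) and (S2), $e^{\tau\Pi_{xy}}$ preserves stability. By the Trotter formula and (S1), so does the invertible operator $e^{-tK_s}$, and its entries are non-negative. Apply it to $\prod_x(z_x+w_x)$ with the $w_x$ fixed in the upper half plane.
\end{proof}

\subsection{One-magnon amplitudes}

Put $\Phi=\Psi_{k+1}$. For distinct $x,y\in\Lambda$ define the non-negative numbers
\begin{equation*}
\phi_x=(\Phi,a_x^*\Psi),\qquad \alpha_{xy}=(\Phi,a_x^*n_y\Psi).
\end{equation*}
The function $\phi$ is strictly positive on $\Lambda$, and we extend it by zero. Spin wave theory amounts to neglecting $\alpha$. The next proposition bounds $\alpha$ by $\phi$, with a coefficient that depends only on $\Psi$.

\begin{proposition}\label{pr:edge}
Let $\edge$ be an edge in $\Lambda$, and let $p_{ij}$ be the probability in $\Psi$ that $n_x=i$ and $n_y=j$. Then
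\begin{align}
p_{00}\,p_{11}&\le2\bigl(p_{01}p_{10}+c_{xy}^2\bigr),\label{eq:p11}\\
(p_{00}+p_{01})\,\alpha_{xy}&\le(p_{01}+c_{xy})(\phi_x+\phi_y).\label{eq:alpha}
\end{align}
\end{proposition}

\begin{proof}
We first show that $\Phi(z)+w\Psi(z)$ is stable. Setting all $w_x=w$ in Lemma \ref{le:stable} gives the stable polynomial $\sum_jw^{|\Lambda|-j}F_j(z)$, where $F_j=e^{-tK_s}\sum_{|B|=j}z^B$. In the variable $w$, differentiate $|\Lambda|-k-1$ times, invert, differentiate $k$ times, and invert again. Up to an overall sign the result is $C_1F_{k+1}+C_2wF_k$ with $C_1,C_2>0$. After rescaling $w$ we find that $F_{k+1}/\|F_{k+1}\|+wF_k/\|F_k\|$ is stable. As $t\to\infty$ it converges to $\Phi+w\Psi$.

This polynomial is homogeneous. Invert all its variables, and multiply by $\Psi$, which is stable as its derivative in $w$. By (S1),
\begin{equation*}
\sum_{A,B}\bigl(\Psi(A)+w\Phi(A)\bigr)\Psi(B)\,\zeta^{\Lambda\setminus A}z^B
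\end{equation*}
is stable in $(w,\zeta,z)$. Here $\Psi(A)$ and $\Phi(A)$ denote coefficients.

For each site $v\ne x,y$, set $\zeta_v=z_v$ and take the coefficient of the first power of this variable. This contraction, also used in \cite{openai}, preserves stability by (S1). It keeps exactly the terms in which $A$ and $B$ agree at $v$.

What remains is a quadratic form in $w,\zeta_x,z_x,\zeta_y,z_y$. At the site $x$, the monomials $1,\zeta_x,z_x,\zeta_xz_x$ correspond to matrix elements of $a_x^*$, $a_xa_x^*$, $a_x^*a_x$, $a_x$ respectively. Rename $\zeta_x$ and $z_x$ so that $\xi_i$ is the variable belonging to the projection onto $n_x=i$. Define $\eta_j$ at $y$ in the same way. The stable form is then
\begin{align*}
\sum_{i,j}p_{ij}\,\xi_i\eta_j&+c_{xy}(\xi_0\xi_1+\eta_0\eta_1)\\
&+w\bigl[(\phi_x-\alpha_{xy})\eta_0+\alpha_{xy}\eta_1+(\phi_y-\alpha_{yx})\xi_0+\alpha_{yx}\xi_1\bigr],
\end{align*}
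and all its coefficients are non-negative.

Setting $w=0$ and using (\ref{eq:ptolemy}) gives $\sqrt{p_{00}p_{11}}\le\sqrt{p_{01}p_{10}}+c_{xy}$, hence (\ref{eq:p11}). Setting $\xi_1=0$ instead gives
\begin{equation*}
\sqrt{\alpha_{xy}\,p_{00}}\le\sqrt{(\phi_x-\alpha_{xy})\,p_{01}}+\sqrt{(\phi_y-\alpha_{yx})\,c_{xy}} .
\end{equation*}
By the Cauchy--Schwarz inequality, $\alpha_{xy}p_{00}\le(p_{01}+c_{xy})(\phi_x+\phi_y-\alpha_{xy})$. This implies (\ref{eq:alpha}).
\end{proof}

\subsection{The lowest excitation}

The number $\kappa$ only refers to the lowest states of three sectors. It nevertheless controls the whole spectrum.

\begin{proposition}\label{pr:full}
If $\kappa>0$, then $\Psi$ is the unique ground state of $K_s$, and the gap of $K_s$ equals $\kappa$.
\end{proposition}

\begin{proof}
Subtract a constant from $K_s$ so that $E_k=0$. In Lemma \ref{le:stable} set all $z_x=\tau$ and all $w_x=1$. The resulting polynomial in $\tau$ has only real roots, so its coefficients are log-concave by Newton's inequalities. As $t\to\infty$, the coefficient of $\tau^j$ is asymptotic to a positive multiple of $e^{-tE_j}$. Hence $E_j$ is convex in $j$, and $E_j\ge\kappa$ for all $j\ne k$.

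It remains to exclude eigenvalues in $(0,\kappa)$ in sector $k$. For positive $z$ and $w$, the terms of $P_t(z,w)$ define a probability distribution on pairs $(A,B)$ with $|A|=|B|$. By (S4),
\begin{equation*}
C_{xy}=\frac{\partial^2\log P_t}{\partial\log z_x\,\partial\log w_y}\le0
\qquad(x,y\in\Lambda).
\end{equation*}
On the other hand,
\begin{equation*}
\sum_{x,y}C_{xy}=\operatorname{Cov}\bigl(|A|,|\Lambda\setminus B|\bigr)
=-\operatorname{Var}|A|=O(e^{-t\kappa}),
\end{equation*}
because $P_t$ has a positive limit and the sectors $j\ne k$ contribute $O(e^{-t\kappa})$. The estimate is uniform on compact sets of positive $(z,w)$. Its constant may depend on $\Lambda$, which is harmless here. Since the $C_{xy}$ have a common sign, each of them is $O(e^{-t\kappa})$.

Let $\chi_i$ be a real orthonormal eigenbasis of $K_s$ with eigenvalues $e_i$, and put
\begin{equation*}
R_t(z,z')=(z')^\Lambda P_t(z,1/z')=\sum_ie^{-te_i}\chi_i(z)\chi_i(z').
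\end{equation*}
Integrating the bound on $C_{xy}$ along segments in $\log z$ and $\log w$ gives, for fixed positive $z$ and $z'$,
\begin{equation*}
\log\frac{R_t(z,z)R_t(z',z')}{R_t(z,z')^2}=O(e^{-t\kappa}).
\end{equation*}
If $e_*$ is the smallest positive eigenvalue, the left side equals
\begin{equation*}
e^{-te_*}\sum_{i:\,e_i=e_*}\Bigl(\frac{\chi_i(z)}{\Psi(z)}-\frac{\chi_i(z')}{\Psi(z')}\Bigr)^2+o(e^{-te_*}).
\end{equation*}
If $e_*<\kappa$, each ratio $\chi_i/\Psi$ in this sum is therefore constant on the positive orthant. Then $\chi_i$ is a multiple of $\Psi$, a contradiction.
\end{proof}

\section{Non-amenable lattices}

\subsection{Introduction}

The size of the quantum corrections is measured by one parameter.

\begin{assumption}\label{as:g}
One has $\lambda>0$ and
\begin{equation*}
g=\frac{d^{3/2}}{S\,d_0\,\gamma\,\lambda^{1/2}}\le\frac1{20}.
\end{equation*}
\hspace*{\fill}\qed
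\end{assumption}

If $\lambda>0$, this holds for all large $S$. If $d_x=d$ for all $x$, Lemma \ref{le:gamma} gives $g\le1/(S\lambda)$, so $S\lambda\ge20$ is sufficient.

Until Section \ref{sec:main} we take $S=\frac12$, suppose that Assumption \ref{as:g} holds, and keep the notation of Section \ref{sec:corr}. Put
\begin{equation*}
\delta=\frac{d}{\gamma d_0},\qquad\text{so that}\qquad
g=2\delta\sqrt{d/\lambda},\quad \delta\le\frac g2\le\frac1{40}.
\end{equation*}
We shall prove the following bounds on the zero point fluctuations:
\begin{equation}\label{eq:small}
\bar n_x\le\delta\quad\text{and}\quad\sum_{y\in\Lambda}c_{xy}^2\le d_0\delta^2
\qquad\text{for all }x\in\Lambda .
\end{equation}

\subsection{From order to a gap}

\begin{lemma}\label{le:togap}
If $s>0$ and (\ref{eq:small}) holds, then $|E_{k\pm1}-E_k|\ge(1-3g)\gamma$.
\end{lemma}

\begin{proof}
The expression of $K_s$ in terms of the $b_x$ does not change when $V_+$ and $V_-$ are interchanged. It therefore suffices to treat $E=E_{k+1}-E_k$.

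Take the matrix element between $\Phi$ and $\Psi$ of (\ref{eq:motion}) if $x\in V_+$, and of its adjoint if $x\in V_-$. In both cases
\begin{equation*}
E\,\epsilon_x\phi_x=d_x\phi_x-\sum_yJ^s_{xy}\bigl(\phi_y+2\alpha_{xy}-2\alpha_{yx}\bigr).
\end{equation*}
Multiply by $\phi_x$ and sum over $x\in\Lambda$. Since $\phi\ge0$ and $J^s\le J$,
\begin{equation}\label{eq:energy}
E\sum_x\epsilon_x\phi_x^2\ge\cE(\phi)-2\sum_{\edge}J^s_{xy}(\alpha_{xy}-\alpha_{yx})(\phi_x-\phi_y).
\end{equation}

Put $\theta_{xy}=(\delta+c_{xy})/(1-\delta)$. In (\ref{eq:alpha}) we have $p_{00}+p_{01}\ge1-\delta$ and $p_{01}\le\delta$. So both $\alpha_{xy}$ and $\alpha_{yx}$ lie between $0$ and $\theta_{xy}(\phi_x+\phi_y)$. By (\ref{eq:small}) and $J\le1$,
\begin{equation*}
\Bigl(\sum_yJ^s_{xy}\theta_{xy}^2\Bigr)^{1/2}\le\frac{\delta\sqrt d+\delta\sqrt{d_0}}{1-\delta}\le\frac{2\delta\sqrt d}{1-\delta}.
\end{equation*}
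By the Cauchy--Schwarz inequality and (\ref{eq:lg}), the last term of (\ref{eq:energy}) is at most
\begin{equation*}
2\,\cE(\phi)^{1/2}\Bigl(2\sum_x\phi_x^2\sum_yJ^s_{xy}\theta_{xy}^2\Bigr)^{1/2}
\le\frac{4\sqrt2\,\delta}{1-\delta}\sqrt{\frac d\lambda}\;\cE(\phi)\le3g\,\cE(\phi)
\end{equation*}
in absolute value. Thus $E\sum_x\epsilon_x\phi_x^2\ge(1-3g)\cE(\phi)>0$. The second inequality in (\ref{eq:lg}) finishes the proof.
\end{proof}

\subsection{From a gap to order}

\begin{lemma}\label{le:toorder}
If $s>0$, (\ref{eq:small}) holds and $\kappa\ge0.85\,\gamma$, then all inequalities in (\ref{eq:small}) are strict.
\end{lemma}

\begin{proof}
Put
\begin{equation*}
r=\frac{0.85\,\gamma}{d},\qquad \mu=\frac{1.05+r}{1.7}\ge\frac{21}{34},\qquad
M=\frac12\Bigl(1+\frac{1.05}{r}\Bigr)=\mu\,d_0\delta .
\end{equation*}
Then $\kappa\ge rd$. Let $B=\sum_yf_yb_y$, where $f$ is real and supported on one sublattice of $\Lambda$. The vectors $B\Psi$ and $B^*\Psi$ lie in the sectors $k\pm1$. Hence
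\begin{equation*}
rd\bigl(\|B\Psi\|^2+\|B^*\Psi\|^2\bigr)\le\bigl\langle[B,[K_s,B^*]]\bigr\rangle
=\sum_yf_y^2\bigl\langle[b_y,[K_s,b_y^*]]\bigr\rangle .
\end{equation*}
There are no cross terms, because no edge joins two sites of one sublattice. By (\ref{eq:motion}),
\begin{equation*}
[b_y,[K_s,b_y^*]]=(1-2n_y)\Bigl(d_y-2\sum_vJ^s_{yv}n_v\Bigr)+2\sum_vJ^s_{yv}b_yb_v .
\end{equation*}
The first term has norm at most $d$. By (\ref{eq:small}), the second has expectation at most $2\delta\sqrt{dd_0}\le0.05\,d$. Moreover $\|B^*\Psi\|^2-\|B\Psi\|^2=\langle[B,B^*]\rangle\le\|f\|^2$. Together these give $\|B^*\Psi\|^2\le M\|f\|^2$.

For $x$ in the other sublattice we have $\sum_yf_yc_{xy}=(b_x\Psi,B^*\Psi)$. Since $f$ is arbitrary,
\begin{equation}\label{eq:c}
\sum_yc_{xy}^2\le M\bar n_x .
\end{equation}

Next we apply the gap to the vector $b_x\Psi$. By the adjoint of (\ref{eq:motion}),
\begin{equation*}
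rd\,\bar n_x\le\bigl\langle b_x^*[K_s,b_x]\bigr\rangle
=-d_x\bar n_x+\sum_yJ^s_{xy}\bigl(c_{xy}+2\langle n_xn_y\rangle\bigr).
\end{equation*}
Inequality (\ref{eq:p11}) gives $\langle n_xn_y\rangle\le2(\delta\bar n_x+c_{xy}^2)/(1-2\delta)$ on every edge. Using (\ref{eq:c}) we obtain
\begin{equation*}
(rd+d_x)\bar n_x\le\sqrt{d_xM\bar n_x}+\frac{4(d_x\delta+M)}{1-2\delta}\,\bar n_x .
\end{equation*}
Divide by $d_x$, and use $M/d_x\le\mu\delta$ and $4\delta/(1-2\delta)\le2/19$. The result is
\begin{equation*}
\Bigl(1+r-\tfrac2{19}(1+\mu)\Bigr)\bar n_x\le\sqrt{\mu\delta\,\bar n_x}.
\end{equation*}
Since $1+r=1.7\mu-0.05$ and $\mu\ge21/34$, the bracket is at least $4\mu/3$. Therefore
\begin{equation*}
\bar n_x\le\frac{9\delta}{16\mu}\le\frac{51}{56}\,\delta,\qquad
\sum_yc_{xy}^2\le M\bar n_x\le\frac9{16}\,d_0\delta^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{The gapped N\'eel state}\label{sec:main}

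We return to general spin and state the main result.

\begin{theorem}\label{thm:gap}
Suppose that Assumption \ref{as:g} holds.
\begin{enumerate}
\item[(i)] For every finite connected $\Lambda$ with at least two sites, $H_\Lambda$ has a unique ground state $\omega_\Lambda$, and its gap is at least $(1-3g)S\gamma$.
\item[(ii)] Every weak$^*$ limit point $\omega$ of the states $\omega_\Lambda$ as $\Lambda\uparrow V$ is a N\'eel ordered gapped ground state of $H$, with
\begin{gather*}
m(\omega)\ge S-\frac d{\gamma d_0}\ge(1-g)S,\\
(1-3g)\,S\gamma\le\Delta(\omega)\le(1+2\sqrt g)\,S\gamma .
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Spin $1/2$.} At $s=0$ the lowest state in sector $k$ is the N\'eel configuration, and it is non-degenerate. So $\Psi$ and the $E_j$ depend continuously on $s\in[0,1]$. At $s=0$ the left sides in (\ref{eq:small}) vanish, and $E_{k\pm1}-E_k\ge d_0>0$.

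Let $s_*>0$ be the largest number in $[0,1]$ such that (\ref{eq:small}) holds on $[0,s_*]$. By Lemma \ref{le:togap}, the differences $E_{k\pm1}-E_k$ do not vanish on this interval. They therefore stay positive, and $\kappa\ge(1-3g)\gamma\ge0.85\,\gamma$ at $s_*$. By Lemma \ref{le:toorder} the inequalities (\ref{eq:small}) are strict at $s_*$. This forces $s_*=1$. Since $K_1=2H_\Lambda+\text{const}$, Proposition \ref{pr:full} gives (i). We have also shown that $\bar n_x\le\delta$ at $s=1$.

\emph{General spin.} Replace each site $x$ by $N=2S$ sites $(x,i)$ of spin $1/2$, and couple $(x,i)$ to $(y,j)$ with strength $J_{xy}$ for all $i,j$. Write a function on the new graph as $f_x+f'_{x,i}$ with $\sum_if'_{x,i}=0$. Its Dirichlet form is
\begin{equation*}
N^2\cE(f)+N\sum_{x,i}d_x(f'_{x,i})^2 .
\end{equation*}
Since $d_x\ge\gamma\ge\lambda$, the constants $d,d_0,\lambda,\gamma$ are all multiplied by $N$. The new spin $1/2$ model therefore has the same value of $g$, and its value of $\delta$ is
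\begin{equation*}
\hat\delta=\frac{d}{2S\gamma d_0}=\frac g2\sqrt{\frac\lambda d}\le\frac g2 .
\end{equation*}
By the first part, its Hamiltonian on $\Lambda\times\{1,\dots,N\}$ has a unique ground state and a gap of at least $(1-3g)N\gamma/2$. The ground state has non-negative coefficients, so by uniqueness it is invariant under permutations of the copies of each site. On the subspace of vectors with this invariance the Hamiltonian is $H_\Lambda$. This proves (i), together with
\begin{equation}\label{eq:mag}
S(1-2\hat\delta)\le\epsilon_x\,\omega_\Lambda(S^3_x)\le S .
\end{equation}

\emph{Infinite volume.} For local $A$ one has $[H_\Lambda,A]=[H,A]$ once $\Lambda$ is large. So (\ref{eq:gapdef}) with $\Delta=(1-3g)S\gamma$ passes to every limit point, and so does (\ref{eq:mag}).

It remains to bound $\Delta(\omega)$ from above. In the spin $1/2$ model each pair amplitude $c$ is at most $\hat\delta^{1/2}$, by the Cauchy--Schwarz inequality. Summing over the $4S^2$ pairs of copies above an edge gives
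\begin{equation*}
k_{xy}\le2S^2+4S^2\hat\delta^{1/2}\le2S^2\bigl(1+\sqrt{2g}\bigr).
\end{equation*}
By (\ref{eq:mag}) and (\ref{eq:lg}),
\begin{equation*}
\Bigl|\sum_xf_x^2\,\omega(S^3_x)\Bigr|\ge S\Bigl|\sum_x\epsilon_xf_x^2\Bigr|-\frac{2S\hat\delta}{\lambda}\,\cE(f).
\end{equation*}
Lemma \ref{le:gamma} gives $2\hat\delta\gamma/\lambda\le\sqrt2\,g$. Insert these bounds in (\ref{eq:gold}) and let $\cE(f)/|\sum_x\epsilon_xf_x^2|$ tend to $\gamma$. For $g\le1/20$ we obtain
\begin{equation*}
\Delta(\omega)\le\frac{1+\sqrt{2g}}{1-\sqrt2\,g}\,S\gamma\le(1+2\sqrt g)\,S\gamma .\qedhere
\end{equation*}
\end{proof}

Global rotations of $\omega$ give a continuum of distinct ground states of $H$, all with the same gap. On a fixed graph with $\lambda>0$, the ratio $\Delta(\omega)/(S\gamma)$ tends to $1$ as $S\to\infty$.

On the tree of degree $d\ge3$ with unit couplings, $\lambda=d-2\sqrt{d-1}$ \cite{kesten}, and hence $\gamma=d-2$. Assumption \ref{as:g} becomes
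\begin{equation*}
S\,(d-2)\bigl(\sqrt{d-1}-1\bigr)\ge20\sqrt d .
\end{equation*}
It holds for every spin if $d\ge50$, and for every $d\ge3$ if $S\ge84$.

The hyperbolic tessellation $\{p,q\}$, with $p$ even and $(p-2)(q-2)>4$, is bipartite and has degree $q$. Its isoperimetric constant is
\begin{equation*}
\iota=(q-2)\sqrt{1-\frac{4}{(p-2)(q-2)}} ,
\end{equation*}
see \cite{hjl}. Mohar's inequality \cite{mohar} states that $\iota^2\le\lambda(2q-\lambda)$, and the right side is $\gamma^2$. Hence $g\le\sqrt2\,q/(S\iota^2)$. The theorem applies to each of these lattices at large spin, and to every spin if $q\ge63$.

We finally compare Theorem \ref{thm:gap} with Proposition \ref{pr:goldstone}. A graph is \emph{non-amenable} if $\inf_A|\partial A|/|A|>0$, where $A$ runs over the finite non-empty sets of vertices and $\partial A$ is the set of edges leaving $A$.

\begin{theorem}\label{thm:amen}
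Let $G$ be an infinite connected bipartite graph of bounded degree. Consider couplings between its two sublattices as in Section \ref{sec:setting}. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is non-amenable.
\item[(ii)] For all large $S$, the nearest neighbour antiferromagnet on $G$ with unit couplings has a N\'eel ordered gapped ground state.
\item[(iii)] For some couplings of finite range in $G$, there is a N\'eel ordered gapped ground state for every $S\ge\frac12$.
\item[(iv)] For some couplings of finite range in $G$ and some $S$, there is a N\'eel ordered gapped ground state.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Cheeger's inequality \cite{dodziuk}, $\lambda>0$ for the nearest neighbour couplings. So (ii) follows from Theorem \ref{thm:gap}.

For the same reason, the transition operator $P$ of simple random walk on $G$ has norm $\rho<1$ on $\ell^2(V,\deg)$. Let $D$ be the maximal degree. For odd $\ell$ put
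\begin{equation*}
J_{xy}=\frac{\deg(x)\,P^\ell(x,y)}{D\rho^\ell}.
\end{equation*}
These couplings are symmetric and lie in $[0,1]$. They have range at most $\ell$, join only opposite sublattices, and are positive on the edges of $G$. They satisfy $d=\rho^{-\ell}$, $d_0\ge d/D$ and $\gamma\ge\lambda\ge(1-\rho^\ell)d_0$. Hence
\begin{equation*}
g\le2D^{5/2}\rho^\ell(1-\rho^\ell)^{-3/2}
\end{equation*}
for every $S$. Taking $\ell$ large gives (iii).

Each of (ii) and (iii) implies (iv). Finally, couplings of finite range satisfy $\cE(1_A)\le C|\partial A|$, where $C$ depends only on the range and on $D$. Under (iv), Proposition \ref{pr:goldstone} gives $\lambda>0$. Then $|\partial A|\ge\lambda|A|/C$ for all finite $A$, which is (i).
\end{proof}

\end{document}
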